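\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tcolorbox}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\err}{\mathtt{err}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}

\title{\bf Downward-Closed Mechanism Design \\ with Private Interdependent Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study welfare maximization when agents have interdependent values and keep both their signals and their valuation functions private. For valuations that are submodular over signals, constant approximations are known for one item and for identical items. If the valuation functions are public, a $4$-approximation is known under every downward-closed feasibility constraint. How much can be guaranteed under such constraints when the functions are private has been an open problem. We show that the answer is polylogarithmic. For every downward-closed constraint on $n$ agents with rank $r$, we give a truthful mechanism with approximation ratio $\log n\cdot\log(2r)\cdot(\log\log n)^{O(1)}$, where only $O(r)$ was known. We also prove that no truthful mechanism has ratio $o(\log n/(\log\log n)^3)$, even for linear valuations, where only a lower bound of $2$ was known. Both results rest on {\em weakest types}: an agent is served only as often as the least successful type consistent with her value would be.
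\end{abstract}

\section{Introduction}

In the interdependent values model of Milgrom and Weber~\cite{MW82}, each agent holds a private {\em signal}, and her value for being served is a function of everyone's signals. Efficient truthful mechanisms rarely exist in this model, so recent work aims for approximate efficiency. Eden, Feldman, Fiat, Goldner, and Karlin~\cite{EFFGK} showed that if valuations are {\em submodular over signals} (SOS), a truthful mechanism obtains a quarter of the optimal welfare under any downward-closed constraint on who can be served. Their mechanism needs to know each agent's valuation function.

Eden, Goldner, and Zheng~\cite{EGZ} removed that assumption and made the function part of the agent's private type. Constant approximations have since been found for a single item and for identical items~\cite{EFGMM,EFMM}. Eden, Feldman, Mauras, and Mohan~\cite{EFMM} contrast this with the breadth of the results for public functions, and they identify approximation beyond single-item auctions as a major open problem. In this paper we address that problem for arbitrary downward-closed constraints. Two examples illustrate the setting.

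\emph{(1) Energy firms bid for overlapping sets of tracts. Each firm has run a survey, and would revise its estimate if it saw its rivals' surveys. How a survey translates into profit depends on extraction costs that only the firm knows. (2) A regulator licenses transmitters, and certain groups of transmitters interfere with one another. Each operator has its own demand study, and its own undisclosed way of weighing everyone's studies.}

In both examples a participant can understate her signal, which depresses her rivals' values, and then report a valuation function that restores her own value. A truthful mechanism must therefore ignore everything about her report except the single number to which it evaluates.

\subsection{Our contributions}

Our main result is that the best approximation ratio for downward-closed constraints with private SOS valuations is polylogarithmic in the number of agents $n$. Let $r$ be the size of the largest feasible set.

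\paragraph{Weakest types} Our starting point is the weakest-type idea of Krishna and Perry~\cite{KP98}, in the prior-free form developed by Balcan, Prasad, and Sandholm~\cite{BPS}. They price an agent by replacing her type with the weakest one in a set that may depend on the other agents' reports. In Section~\ref{sec:model} we apply this replacement to {\em allocations}. The set consists of the types whose value, given the others' reports, is at least the agent's own. The replacement turns any feasible allocation rule into a truthful one, and up to ties it leaves truthful rules unchanged. The design problem is then to find a rule under which weakest types are served almost as often as true types.

\paragraph{Measuring influence via a smoothed welfare} In~\cite{BPS}, side information of any complexity is summarized by its effect on the optimal welfare. In Section~\ref{sec:smooth} we summarize the influence of a signal in the same way, for a smoothed welfare with two regularizers. An entropy term protects an agent when her own signal is withheld. A slightly convex cost keeps the solution stable when a small random set of signals is withheld.

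\paragraph{Main mechanism and its guarantee} In Section~\ref{sec:mechanism} we give a truthful mechanism for every downward-closed constraint, with ratio
\[
O\big(\log n\cdot(\log r+\log\log n)\cdot(\log\log n)^6\big)
\]
(Theorem~\ref{thm:welfare}). To our knowledge the best previous guarantee is $5r$, obtained by running the single-item mechanism of~\cite{EFMM} and serving only its winner.

\paragraph{Impossibility} In Section~\ref{sec:lower} we construct constraints of rank $r=\Omega(\log n/(\log\log n)^3)$ on which no truthful mechanism has ratio below $r/8$ (Theorem~\ref{thm:lower}). The valuations are linear in the signals, and the bound allows randomization and unlimited computation. The previous lower bound was $2$~\cite{EFFGK}. Since public functions admit a $4$-approximation, keeping the functions private costs an unbounded factor.

For constraints of polylogarithmic rank, the two theorems determine the ratio as $\log n$ up to powers of $\log\log n$. For larger rank, a further factor of $\log r$ separates them, and we do not close that gap. Our mechanism is truthful in expectation over its own coins, as in~\cite{EGZ,EFGMM,EFMM}. We make no claim about its running time.

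\subsection{Related work}

\paragraph{Public valuation functions} SOS valuations and the random-sampling $4$-approximation come from~\cite{EFFGK}. For a single item the ratio was improved to $3.315$ by Lu, Sun, and Zhou~\cite{LSZ} and to $3$ by Feldman~\cite{F26}. We borrow from~\cite{EFFGK} the device of zeroing out the signals of a random set of potential winners. Used alone, it is not truthful when functions are private~\cite{EGZ}.

\paragraph{Private valuation functions} This is the closest line of work. Eden, Goldner, and Zheng~\cite{EGZ} gave the conditions for truthfulness that we use, and an $O(\log^2 n)$-approximation for a single item. Eden et al.~\cite{EFGMM} obtained a constant for a single item and for identical items. The single-item ratio was lowered to $5$ in~\cite{EFMM}, which also treats matroid constraints for a different class, the $d$-critical valuations. These mechanisms compare an agent with her rivals' {\em shadow values}, which are their values with her signal set to zero. Shadow values and the self-bounding inequality are due to this literature. Our additional step is to minimize over the agent's own valuation function.

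\paragraph{Downward-closed constraints and smoothing} The feasibility constraint in our lower bound is the system of disjoint blocks that Babaioff, Immorlica, and Kleinberg~\cite{BIK} used for the secretary problem. Aviad Rubinstein~\cite{R16} gave an $O(\log n\log r)$ algorithm for the downward-closed secretary problem. In those works the difficulty is online arrival, whereas here it is incentives alone. Our chain of deviations is in the spirit of Ariel Rubinstein's electronic mail game~\cite{R89}. Entropy-regularized welfare is familiar from the exponential mechanism~\cite{MT07,HK12}. We use standard facts about entropy~\cite{CT} without further comment.

\section{Problem formulation, example applications, and weakest types}\label{sec:model}

There are $n\ge 2$ agents and a downward-closed family $\cI\subseteq 2^{[n]}$ of sets that can be served. Its {\em rank} is $r=\max_{T\in\cI}|T|$. Let $P$ be the convex hull of the indicator vectors of $\cI$. The points of $P$ are exactly the vectors of service probabilities that a lottery over $\cI$ can realize, and $P$ is closed under decreasing coordinates within $\R^n_{\ge0}$. We assume that every singleton is feasible. Otherwise we add the singleton and treat that agent's valuation as zero; our mechanism never serves an agent of value zero.

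Agent $i$ has a private type $\theta_i=(s_i,v_i)$. Her signal $s_i$ lies in a subset of $\R_{\ge0}$ that contains $0$. Her valuation $v_i$ is a nonnegative, nondecreasing function of the signal profile $s$. It is SOS, which means that for every $j$, every $s_j\le s_j'$, and every $s_{-j}\le s'_{-j}$,
\[
v_i(s'_j,s_{-j})-v_i(s_j,s_{-j})\ \ge\ v_i(s'_j,s'_{-j})-v_i(s_j,s'_{-j}).
\]
Her {\em value} is $a_i=a_i(\theta)=v_i(s)$. The benchmark is $\OPT=\max_{T\in\cI}\sum_{i\in T}a_i$. We write $s^{-K}$ for the profile $s$ with the signals of the agents in $K$ set to zero.

A mechanism maps reported types to service probabilities $x(\theta)\in P$ and expected payments $p(\theta)$. It is ex-post {\em incentive compatible} (IC) if for all $\theta$, $i$, and $\theta_i'$,
\[
a_i(\theta)x_i(\theta)-p_i(\theta)\ \ge\ a_i(\theta)x_i(\theta_i',\theta_{-i})-p_i(\theta_i',\theta_{-i}).
\]
It is {\em individually rational} (IR) if the left side is always nonnegative. It has ratio $\alpha$ if $\sum_i a_ix_i\ge\OPT/\alpha$ on every type profile.

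We use SOS only through the following known facts~\cite{EFFGK,EGZ,EFGMM}.

\begin{lemma}\label{lem:sos}
Let $v$ be a valuation and $s$ a signal profile. Then
\begin{enumerate}
\item[(a)] $\sum_i\big(v(s)-v(s^{-\{i\}})\big)\le v(s)$;
\item[(b)] if a random set $K$ contains each agent with probability at most $\eps$, then $\E[v(s^{-K})]\ge(1-\eps)v(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d_i=v(s^{-[i-1]})-v(s^{-[i]})\ge0$, so that $\sum_i d_i\le v(s)$. Zero out the members of a set $K$ in increasing order. By SOS, the step for $i$ loses at most $d_i$. Hence $v(s)-v(s^{-K})\le\sum_{i\in K}d_i$, which gives both claims.
\end{proof}

\subsection{Example applications}

\begin{itemize}
\item Combinatorial auctions with known bundles: each agent wants one publicly known bundle, and a set of agents is feasible if their bundles are disjoint. Here $r$ is at most the number of items.
\item Interference and congestion: feasible sets are independent sets of a graph or hypergraph, or sets of requests that can be routed together in a network.
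\item Excludable projects: one of several projects is built, and each project can serve only its own group of agents. Our impossibility result has this form.
\end{itemize}

\subsection{The weakest-type allocation rule}

\begin{lemma}[Eden, Goldner, and Zheng~\cite{EGZ}]\label{lem:ic}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose $x_i(\theta)=\phi_i(a_i;\theta_{-i})$, where $\phi_i$ is nondecreasing in its first argument. Then the payments $p_i=a_i\phi_i(a_i;\theta_{-i})-\int_0^{a_i}\phi_i(t;\theta_{-i})\,dt$ make $x$ IC and IR.
\item[(b)] In any IC mechanism, $a_i(\theta_i',\theta_{-i})>a_i(\theta)$ implies $x_i(\theta_i',\theta_{-i})\ge x_i(\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), any misreport amounts to naming another number in a monotone single-parameter mechanism with Myerson's payments~\cite{M81}. For (b), add the IC constraints between $\theta_i$ and $\theta_i'$.
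\end{proof}

Given any rule $y$ with values in $P$, define its {\em weakest-type rule} by
\[
\underline y_i(\theta)=\inf\big\{y_i(\theta_i',\theta_{-i})\ :\ a_i(\theta_i',\theta_{-i})\ge a_i(\theta)\big\}.
\]

\begin{proposition}\label{prop:weakest}
The rule $\underline y$ takes values in $P$, and there are payments that make it IC and IR.
\end{proposition}
\begin{proof}
The true type takes part in the infimum, so $\underline y\le y$. The infimum depends on $\theta_i$ only through $a_i$, and is nondecreasing in $a_i$. Apply Lemma~\ref{lem:ic}(a).
\end{proof}

By Lemma~\ref{lem:ic}(b), an IC rule equals its own weakest-type rule except for ties in value. Our mechanism follows the recipe of Proposition~\ref{prop:weakest}, with the infimum taken over a set that is easier to describe. Our impossibility result exhibits a weaker type for almost every agent in almost every state.

\section{Measuring influence via a smoothed welfare}\label{sec:smooth}

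We fix the following parameters, whose constants are not optimized:
\begin{gather*}
L=\lceil 2\ln n\rceil+60,\qquad k=\lceil\log_2(2L)\rceil,\qquad \rho=2^{1/k},\qquad \kappa=e^{-L},\\
\eta=\frac1{2kL},\qquad \lambda=\frac1{512k^2},\qquad \eps=\frac1{6400k^3L}.
\end{gather*}
Define the convex function $G$ on $[0,1]$ by $G(0)=0$ and $G'(t)=1+\eta\ln\frac{t+\kappa}{1+\kappa}$. It satisfies
\begin{equation}\label{eq:G}
\tfrac12\le G'\le1,\qquad \tfrac t2\le G(t)\le tG'(t)\le t,\qquad G'(t')\le G'(t)+\eta\ln\gamma\ \text{ if }\gamma\ge1\text{ and }t'\le\gamma t.
\end{equation}
Let $B(t',t)=G(t')-G(t)-G'(t)(t'-t)\ge0$.

For a distribution $\nu$ on $\cI$, let $H(\nu)$ be its entropy in nats and let $m_j(\nu)=\Pr_{T\sim\nu}[j\in T]$. Given {\em bonuses} $b\in\R^n$ and {\em costs} $c\in[0,\infty]^n$, the {\em smoothed welfare} is
\[
\Psi(b,c)=\max_\nu F_{b,c}(\nu),\qquad F_{b,c}(\nu)=H(\nu)+\sum_j\big(b_jm_j(\nu)-c_jG(m_j(\nu))\big).
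\]
An agent with $c_j=\infty$ is {\em absent}: we require $m_j(\nu)=0$ and omit her from all sums. The point mass on $\emptyset$ shows that $\Psi\ge0$. The objective is strictly concave, so it has a unique maximizer $\mu$. We associate three numbers with each agent who is present:
\begin{itemize}
\item her {\em marginal} $m_j=m_j(\mu)$;
\item her {\em weight} $\ell_j=\exp(b_j-c_jG'(m_j))$;
\item her {\em room} $q_j=\Pr_{T\sim\mu}[T\cup\{j\}\in\cI]$.
\end{itemize}
Absent agents have weight zero. Let $Z(\ell)=\sum_{T\in\cI}\prod_{j\in T}\ell_j$.

\subsection{Properties of the smoothed welfare}

\begin{lemma}\label{lem:gibbs}
The maximizer is $\mu(T)=\prod_{j\in T}\ell_j/Z(\ell)$. In particular $m_j=q_j\ell_j/(1+\ell_j)$. Moreover:
\begin{enumerate}
\item[(a)] $\Psi(b,c)-F_{b,c}(\nu)\ge\sum_jc_jB(m_j(\nu),m_j)$ for every admissible $\nu$;
\item[(b)] $\Psi(b',c)\le\Psi(b,c)+\ln\big(Z(\ell')/Z(\ell)\big)$ for every $b'$, where $\ell'_j=\ell_je^{b'_j-b_j}$.
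\end{enumerate}
\end{lemma}
\begin{proof}
Entropy has infinite slope at the boundary of the simplex and the other terms have bounded slope. So $\mu$ is positive on every feasible set of present agents, and the Lagrange condition gives the product formula. Given $T\setminus\{j\}$, agent $j$ is therefore included with probability $\ell_j/(1+\ell_j)$ if she can be added, and never otherwise.

Let $\mu'$ be the distribution given by the product formula for $\ell'$. Then $H(\nu)+\sum_jm_j(\nu)\ln\ell'_j=\ln Z(\ell')-\KL(\nu\|\mu')$, and hence
\[
F_{b',c}(\nu)=\ln Z(\ell')-\KL(\nu\|\mu')+\sum_jc_j\big(m_jG'(m_j)-G(m_j)\big)-\sum_jc_jB(m_j(\nu),m_j).
\]
Taking $b'=b$ and $\nu=\mu$ gives $\Psi(b,c)=\ln Z(\ell)+\sum_jc_j(m_jG'(m_j)-G(m_j))$. Both claims follow by substitution.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose two programs differ only in the bonus and cost of agent $i$, who is present in both. Then her marginals and weights satisfy $m_i'\ge m_i\min\{1,\ell_i'/\ell_i\}$.
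\end{lemma}
\begin{proof}
Assume $m_i'<m_i$. By the product formula,
\[
\KL(\mu\|\mu')+\KL(\mu'\|\mu)=\sum_j(m_j-m_j')\ln\frac{\ell_j}{\ell_j'}\le(m_i-m_i')\ln\frac{\ell_i}{\ell'_i}.
\]
The terms with $j\ne i$ are nonpositive because $G'$ is increasing. By data processing applied to the event $i\in T$, the left side is at least $(m_i-m_i')\ln(m_i/m_i')$.
\end{proof}

\paragraph{Markets} Fix a threshold $\tau>0$. A {\em market} $(u,K)$ consists of values $u\in\R^n_{\ge0}$ and a set $K$ of {\em favored} agents. It stands for the program with
\begin{equation}\label{eq:market}
c_j=(\tau/u_j)^k,\qquad b_j=\ln\lambda+\mathbf 1[j\in K]\ln(1+c_j/4).
\end{equation}
Agents of value zero are absent. By~\eqref{eq:G}, for every $t\in[0,1]$ and $\sigma\ge\frac12$,
\begin{equation}\label{eq:mono}
\ln(1+c/4)\,t-\sigma cG(t)\quad\text{and}\quad \ln(1+c/4)-cG'(t)\quad\text{are nonincreasing in }c.
\end{equation}
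This has three consequences in any market. First, each agent's term in the objective is nonpositive, and each weight is at most $\lambda$. Second, raising values does not decrease the objective of any distribution. Third, {\em an agent's marginal is nondecreasing in her own value}. Indeed, if raising her value lowered her marginal, then her weight would not fall, contradicting Lemma~\ref{lem:one}.

The next lemma says that lowering values costs no more than it would for a linear objective with coefficients $2kw_j$.

\begin{lemma}\label{lem:lower}
For every market $(u,K)$, with parameters $(b,c)$ and maximizer $\mu$, there are numbers $w_j\ge c_jG(m_j)$ with $\sum_jw_j\le2\Psi(b,c/2)$ such that the following holds. Let $K'\supseteq K$, let $u'_j=(1-\delta_j)u_j$ with $\delta_j\in[0,1]$, and let $J=\{j:\delta_j>1/(2k)\}$. Then the law $\nu$ of $T\setminus J$, for $T\sim\mu$, has objective at least
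\[
\Psi(b,c)-2k\sum_j\delta_jw_j
\]
in the market $(u',K')$.
\end{lemma}
\begin{proof}
Let $T_j$ be the indicator of $j\in T$ and let $h_j=H(T_j\mid T_1,\dots,T_{j-1})$. Put $\psi_j=h_j+b_jm_j-c_jG(m_j)$, so that $\sum_j\psi_j=\Psi(b,c)$. Conditioning reduces entropy, so Lemma~\ref{lem:gibbs} gives
\[
h_j\ge H(T_j\mid T\setminus\{j\})=q_j\ln(1+\ell_j)-m_j\ln\ell_j\ge-m_j\ln\ell_j .
\]
Hence $\psi_j\ge c_j(m_jG'(m_j)-G(m_j))\ge0$. Let $w_j=\psi_j+c_jG(m_j)$. Evaluating $F_{b,c/2}$ at $\mu$ shows that $\sum_jw_j\le2\Psi(b,c/2)$.

By the chain rule, deleting $J$ loses entropy at most $\sum_{j\in J}h_j$. So an agent $j\in J$ accounts for a total loss of at most $\psi_j\le2k\delta_j\psi_j$. For $j\notin J$, the marginal is unchanged and the bonus does not fall. Her cost grows by the factor $(1-\delta_j)^{-k}\le1+2k\delta_j$, which loses at most $2k\delta_jc_jG(m_j)$.
\end{proof}

\subsection{Withholding one signal}

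Withholding an agent's signal lowers the values of other agents, including those who would have been served alongside her. We measure the damage by a single number $\err$ in units of smoothed welfare, and compare it with the welfare she could add.

\begin{lemma}\label{lem:rent}
Let $(u,K)$ be a market in which agent $i\notin K$ is present and has room $q_i$. Let $u'_j=(1-\delta_j)u_j$ with $\delta_j\in[0,1]$ and $\delta_i=0$, and put $\err=2k\sum_j\delta_jw_j$. Consider the market with favored set $K\cup\{i\}$, values $u'_j$ for $j\ne i$, and any positive value for $i$. Her marginal $X$ and weight $\ell'$ in that market satisfy
\[
X\ \ge\ \frac{\ell'}{23}\,(q_i-\err).
\]
\end{lemma}
\begin{proof}
Let $\Psi$ be the smoothed welfare of $(u,K)$. Form a {\em test program} from the market $(u',K)$ by giving agent $i$ bonus $2$ and cost $0$, so that her weight is $e^2$. Let $\Psi^\circ$, $m_i^\circ$, and $q_i^\circ$ refer to the test program.

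Take the distribution $\nu$ of Lemma~\ref{lem:lower} for the market $(u',K)$. It is obtained by deleting agents, so $i$ can be added to a set drawn from $\nu$ with probability $q\ge q_i$. Add her whenever this is possible. The new set determines $T\setminus\{i\}$, so the entropy falls by at most $H(T_i\mid T\setminus\{i\})\le q\ln2$. Her term in the objective changes from a nonpositive number to $2q$. Therefore
\[
\Psi^\circ\ge\Psi-\err+(2-\ln2)q\ge\Psi-\err+q_i .
\]

Conversely, delete $i$ from the maximizer of the test program. This loses her term $2m_i^\circ$ and entropy at most $q_i^\circ\ln2=(1+e^{-2})m_i^\circ\ln2\le m_i^\circ$. Raising the values from $u'$ back to $u$ loses nothing. So $\Psi^\circ\le\Psi+3m_i^\circ$, and hence $m_i^\circ\ge(q_i-\err)/3$.

Finally, $\ell'\le\lambda$, so Lemma~\ref{lem:one} gives $X\ge m_i^\circ\ell'/e^2$. The claim follows since $3e^2<23$.
\end{proof}

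\subsection{Withholding a random set of signals}

Fix a type profile and a threshold $\tau$. The {\em base market} is $(a,\emptyset)$, with the true values and nobody favored. From now on $c_j$, $m_j$, and $\ell_j$ refer to the base market, and $\Psi_\tau$ is its smoothed welfare. Call agent $j$ {\em significant} if $m_j\ge\kappa$. Since $m_j\le\ell_j\le e^{-c_j/2}$, a significant agent has
\begin{equation}\label{eq:sig}
c_j\le2L\le2^k\qquad\text{and therefore}\qquad a_j\ge\tau/2 .
\end{equation}

Let $K$ contain each agent independently with probability $\eps$, and put
\[
u_j(K)=v_j\big(s^{-(K\setminus\{j\})}\big).
\]
We call $(u(K),K)$ the {\em sampled market}, and write $b(K)$, $c(K)$, $m_j(K)$, and so on for its quantities. All errors will be measured against
\[
A=\Psi_{\tau/\rho^2},
\]
the smoothed welfare of the base market with its costs divided by $4$. Lemma~\ref{lem:lower} and~\eqref{eq:G} give, for the base market,
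\begin{equation}\label{eq:A}
\sum_jw_j\le2A\qquad\text{and}\qquad\sum_jc_jm_j\le4A .
\end{equation}

\begin{lemma}\label{lem:jensen}
We have $\E[\Psi(b(K),c(K))]\le\Psi_\tau+\eps A$ and $\E[\Psi(b(K),c(K)/2)]\le A$.
\end{lemma}
\begin{proof}
Let $\Phi(\sigma)$ be the smoothed welfare of the base market with its costs multiplied by $\sigma$. It is nonnegative, nonincreasing, and convex, with $\Phi(1)=\Psi_\tau$ and $\Phi(1/4)=A$. Fix $\sigma\in\{\frac12,1\}$. Since $u(K)\le a$, property~\eqref{eq:mono} gives
\[
\Psi(b(K),\sigma c(K))\le\Psi(b',\sigma c),\qquad\text{where } b'_j=\ln\lambda+\mathbf 1[j\in K]\ln(1+c_j/4).
\]
Let $\bar b_j=\ln\lambda+\eps c_j/4$. The factors $e^{b'_j-\bar b_j}$ are independent, with means $(1+\eps c_j/4)e^{-\eps c_j/4}\le1$. Apply Lemma~\ref{lem:gibbs}(b) at $(\bar b,\sigma c)$. Since $Z$ is multilinear with nonnegative coefficients, Jensen's inequality gives
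\[
\E[\Psi(b',\sigma c)]\le\Psi(\bar b,\sigma c)\le\Phi(\sigma-\eps/2),
\]
where the last step uses $t\le2G(t)$. For $\sigma=\frac12$ this is at most $A$. For $\sigma=1$ it is at most $\Phi(1)+\eps\Phi(1/4)$ by convexity.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\pi_j=\Pr[m_j(K)<m_j/2]$. Then $\sum_{j\text{ significant}}c_jm_j\pi_j\le168k^2L\eps A$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lower} to the base market, with the sampled market as the lowered one. This gives a set $J$ and a distribution $\nu$, both depending on $K$. By Lemma~\ref{lem:sos}(b), $\E[\delta_j]\le\eps$ for every agent present in the base market, and so $\Pr[j\in J]\le2k\eps$. By Lemma~\ref{lem:jensen} and~\eqref{eq:A},
\[
\E\big[\Psi(b(K),c(K))-F_{b(K),c(K)}(\nu)\big]\le\eps A+4k\eps A\le5k\eps A .
\]
Suppose $j\notin J$ is significant and $m_j(K)<m_j/2$. Then $m_j(\nu)=m_j$ and $c_j(K)\ge c_j$. On $[0,m_j]$ we have $G''\ge\eta/(2m_j)$, so $B(m_j,m_j(K))\ge\eta m_j/16$. Lemma~\ref{lem:gibbs}(a) for the sampled market now gives
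\[
\sum_{j\text{ significant}}c_jm_j\pi_j\le\frac{80k\eps A}{\eta}+2k\eps\sum_jc_jm_j\le160k^2L\eps A+8k\eps A.\qedhere
\]
\end{proof}

\section{Main mechanism and its guarantees}\label{sec:mechanism}

For $K\ni i$, let $X_i^\tau(K,t)$ be the marginal of agent $i$ in the sampled market for $K$ and $\tau$, with her value replaced by $t$. Every other value in that market is computed with $s_i$ set to zero. So the function $X_i^\tau(K,\cdot)$ does not depend on $\theta_i$, and it is nondecreasing.

The value $u_i(K)$ that she actually has in the sampled market does depend on her valuation function. From her value $a_i$ we know only that $u_i(K)\le a_i$, and that its mean is at least $(1-\eps)a_i$. We use the weakest type consistent with these two facts. Call a function $g:2^{[n]\setminus\{i\}}\to[0,1]$ {\em consistent} if $\E[g(K\setminus\{i\})]\ge1-\eps$. As in~\cite{BPS}, we hedge against the unknown scale of the instance by spreading probability over an exponential grid. Let
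\[
R=2^{15}krL,\qquad D=k\log_2(4R)+3 .
\]

\begin{tcolorbox}[colback=white, parbox=false]
\underline{Mechanism $\cM$}\\
Input: a downward-closed family $\cI$.
\begin{itemize}
\item Each agent $i$ reports $(s_i,v_i)$. Let $a_i=v_i(s)$ and $V_i=\max_{j\ne i}v_j(s^{-\{i\}})$.
\item For each agent $i$, threshold $\tau\in\rho^{\mathbb Z}$, and $t\ge0$, define the weakest-type allocation
\[
z_i^\tau(t)=\eps\cdot\inf_{g\text{ consistent}}\ \E_K\Big[X_i^\tau\big(K\cup\{i\},\ t\cdot g(K\setminus\{i\})\big)\Big].
\]
\item Let
\[
\phi_i(t)=\frac1D\min\Big\{1,\ \sum_{\tau\in\rho^{\mathbb Z}:\ V_i/R\,\le\,\tau\,\le\,2t}z_i^\tau(t)\Big\}.
\]
\item Serve a random feasible set that contains each agent $i$ with probability $x_i=\phi_i(a_i)$. Charge her $a_i\phi_i(a_i)-\int_0^{a_i}\phi_i(t)\,dt$.
\end{itemize}
\end{tcolorbox}

We first check that the last step can be carried out and that the incentives are right.

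\begin{theorem}\label{thm:ic}
On every type profile, $x\in P$. Mechanism $\cM$ is IC and IR.
\end{theorem}
\begin{proof}
The function $\phi_i$ depends only on $\theta_{-i}$ and is nondecreasing, so Lemma~\ref{lem:ic}(a) gives IC and IR.

Fix $\tau$. If $a_i>0$, then $g(K\setminus\{i\})=u_i(K)/a_i$ is consistent by Lemma~\ref{lem:sos}(b). Therefore
\[
z_i^\tau(a_i)\le\eps\,\E[m_i(K)\mid i\in K]\le\E[m_i(K)].
\]
If $a_i=0$, then $z_i^\tau(a_i)=0$. Each vector $m(K)$ lies in $P$, so $(z_i^\tau(a_i))_i\in P$.

Let $V=a_{j^*}=\max_ja_j$. If $V=0$, nobody is served. Otherwise, by Lemma~\ref{lem:sos}(a), at most one agent $i\ne j^*$ has $v_{j^*}(s^{-\{i\}})<V/2$. So all but at most two agents have $V_i\ge V/2$, and they use only thresholds in $[V/(2R),2V]$. That interval contains at most $D-2$ grid points. Each of the remaining agents has $Dx_i\le1$, and singletons are feasible. Thus $Dx$ is dominated by a sum of at most $D$ points of $P$.
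\end{proof}

\subsection{Guarantees}

Fix a type profile and a threshold $\tau$. For $i\notin K$, let $\delta_{ij}(K)=1-u_j(K\cup\{i\})/u_j(K)$, which we read as zero if $u_j(K)=0$. Note that $\delta_{ii}(K)=0$. With $w_j(K)$ the numbers that Lemma~\ref{lem:lower} assigns to the sampled market, define
\[
\err_i(K)=2k\sum_j\delta_{ij}(K)\,w_j(K).
\]
For $i\in K$, put $\err_i(K)=0$. Lemma~\ref{lem:sos}(a), applied at the profile $s^{-(K\setminus\{j\})}$, gives $\sum_{i\notin K}\delta_{ij}(K)\le1$. So by Lemmas~\ref{lem:lower} and~\ref{lem:jensen},
\begin{equation}\label{eq:err}
\sum_i\E[\err_i(K)]\le2k\,\E\Big[\sum_jw_j(K)\Big]\le4kA .
\end{equation}

\begin{theorem}[Agent-wise guarantee]\label{thm:agent}
Every significant agent $i$ has
\[
z_i^\tau(a_i)\ \ge\ \frac{\eps}{3000}\Big(c_im_i\,(1-\pi_i-5kL\eps)-4\lambda\E[\err_i(K)]\Big).
\]
\end{theorem}
\begin{proof}
Fix a consistent $g$. Call $K$ {\em good} if $i\notin K$, $m_i(K)\ge m_i/2$, and $g(K\setminus\{i\})\ge1-1/(4kL)$. By Markov's inequality, the last condition fails with probability at most $4kL\eps$. So $K$ is good with probability at least $1-\pi_i-5kL\eps$. It suffices to show that, for good $K$, the marginal $X=X_i^\tau(K\cup\{i\},a_ig(K\setminus\{i\}))$ satisfies
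\begin{equation}\label{eq:goal}
X\ge\big(c_im_i-4\lambda\err_i(K)\big)/3000 .
\end{equation}
Since $c_i\le2L$ by~\eqref{eq:sig}, we may assume that $X\le2Lm_i$.

Let $c'$ and $\ell'$ be her cost and weight in the market that defines $X$. As $K$ is good, $c_i\le c'\le c_i(1+\frac1{2L})\le c_i+1$. By~\eqref{eq:G},
\[
c'G'(X)\le c_iG'(m_i)+2L\eta\ln(2L)+1\le c_iG'(m_i)+2 .
\]
Hence $\ell'=\lambda(1+c'/4)e^{-c'G'(X)}\ge c_i\ell_i/(4e^2)\ge c_i\ell_i/30$.

Next consider the sampled market for $K$, where she is not favored. We have $c_i(K)\ge c_i$, and $G'(m_i(K))\ge G'(m_i)-\eta\ln2$ by~\eqref{eq:G}. Since $c_i\eta\le1$, it follows that $\ell_i(K)\le2\ell_i$. Her room therefore satisfies
\[
q_i(K)\ge\frac{m_i(K)}{\ell_i(K)}\ge\frac{m_i}{4\ell_i}.
\]
Finally, $c_i\ell_i\le\lambda c_ie^{-c_i/2}\le\lambda$. Apply Lemma~\ref{lem:rent} with $u=u(K)$ and $u'=u(K\cup\{i\})$. Together with $X\ge0$, it gives
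\[
X\ge\frac{c_i\ell_i}{690}\big(q_i(K)-\err_i(K)\big)\ge\frac{c_im_i-4\lambda\err_i(K)}{2760},
\]
and~\eqref{eq:goal} follows.
\end{proof}

\begin{corollary}[Guarantee for one threshold]\label{cor:tau}
For every $\tau$,
\[
\sum_{i:\,a_i\ge\tau/2}z_i^\tau(a_i)\ \ge\ \frac{\eps}{3000}\Big(\Psi_\tau-\Psi_{\rho\tau}-n\kappa L-\frac{\Psi_{\tau/\rho^2}}{16k}\Big).
\]
\end{corollary}
\begin{proof}
Sum Theorem~\ref{thm:agent} over the significant agents, all of whom have $a_i\ge\tau/2$. By Lemma~\ref{lem:stable}, \eqref{eq:A}, and~\eqref{eq:err}, the subtracted terms total at most
\[
168k^2L\eps A+20kL\eps A+16k\lambda A\le\frac{A}{32k}+\frac{A}{32k}.
\]
It remains to bound the main term. Replacing $\tau$ by $\rho\tau$ doubles all costs, so $\Psi_{\rho\tau}\ge\Psi_\tau-\sum_jc_jG(m_j)$. Since $m_j\le e^{-c_jG'(m_j)}$, an agent who is not significant has
\[
c_jG(m_j)\le m_jc_jG'(m_j)\le m_j\ln(1/m_j)\le\kappa L .
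\]
As $G(t)\le t$, we conclude that $\sum_{i\text{ significant}}c_im_i\ge\Psi_\tau-\Psi_{\rho\tau}-n\kappa L$.
\end{proof}

\begin{theorem}[Welfare guarantee]\label{thm:welfare}
For every downward-closed family of rank $r$ and every profile of SOS types, $\cM$ has expected welfare at least $\eps\lambda\,\OPT/(384000D)$. Its ratio is therefore
\[
O\big(\log n\cdot(\log r+\log\log n)\cdot(\log\log n)^6\big).
\]
\end{theorem}
\begin{proof}
Assume $V=\max_ja_j>0$. Let $\cT$ be the set of grid points in $[V/R,2V]$, and let $\Sigma=\sum_{\tau\in\cT}\tau\Psi_\tau$. Every agent has $V_i\le V$, so she uses each $\tau\in\cT$ with $\tau\le2a_i$. Also $z_i^\tau\le\eps$ and $|\cT|\le D\le4kL$, so these thresholds alone do not reach the cap of $1$ in $\phi_i$. Hence
\begin{equation}\label{eq:sum}
\sum_ia_ix_i\ge\frac1D\sum_{\tau\in\cT}\frac\tau2\sum_{i:\,a_i\ge\tau/2}z_i^\tau(a_i).
\end{equation}

We first bound $\Sigma$ from below. Let $T^*$ be an optimal set, and let $\alpha_\tau$ be the number of its members with $a_j\ge\tau$. They have $c_j\le1$. Including each of them independently with odds $\lambda/e$ shows that $\Psi_\tau\ge\alpha_\tau\ln(1+\lambda/e)\ge\lambda\alpha_\tau/4$. The members of $T^*$ with $a_j\ge V/(2r)$ carry at least half of $\OPT$. For each of them, the interval $(a_j/2,a_j]$ contains $k$ points of $\cT$. Therefore
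\begin{equation}\label{eq:Sigma}
\Sigma\ge\frac\lambda4\cdot\frac{k\,\OPT}4\ge\frac{V}{2^{13}k}.
\end{equation}

We now sum the terms of Corollary~\ref{cor:tau} with weights $\tau$. If $\tau>2V$, all costs exceed $2L$, so $\Psi_\tau\le n\ln(1+\kappa)\le n\kappa$. Using $1-1/\rho\ge1/(2k)$, we get
\[
\sum_{\tau\in\cT}\tau(\Psi_\tau-\Psi_{\rho\tau})\ge\frac{\Sigma}{2k}-2Vn\kappa\qquad\text{and}\qquad\sum_{\tau\in\cT}\tau\le4kV .
\]
For every $\tau$ we have $\Psi_\tau\le\ln|\cI|\le rL$. The two smallest points of $\cT$ are at most $2V/R$, and $\rho^2\le2$. So by~\eqref{eq:Sigma},
\[
\sum_{\tau\in\cT}\tau\Psi_{\tau/\rho^2}\le2\Sigma+\frac{4VrL}R\le3\Sigma .
\]
The terms involving $\kappa$ total at most $6kLn\kappa V\le2^{20}k^3Ln\kappa\cdot\Sigma/(16k)$. This is at most $\Sigma/(16k)$, because $n\kappa\le e^{-30-L/2}$ and $k^3Le^{-L/2}\le L^4e^{-L/2}\le76$. Substituting into~\eqref{eq:sum},
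\[
\sum_ia_ix_i\ge\frac{\eps}{6000D}\Big(\frac1{2k}-\frac3{16k}-\frac1{16k}\Big)\Sigma=\frac{\eps\,\Sigma}{24000kD}\ge\frac{\eps\lambda\,\OPT}{384000D}.
\]
Finally, $1/(\eps\lambda)=O(k^5L)$ and $D=O(k(\log r+k))$.
\end{proof}

\subsection{Barriers and an impossibility result}\label{sec:lower}

\paragraph{Failures of shadow values alone} A natural rule serves an agent if she belongs to an optimal set once the other values are replaced by shadow values. It fails in two ways.

{\em It can serve nobody.} Take two mutually exclusive pairs of agents. All signals are $1$, and each agent's value is her partner's signal. Each agent sees her own pair as worth $1$ and the other pair as worth $2$. Lemma~\ref{lem:rent} addresses this failure.

{\em It can be far from feasible.} Take many mutually exclusive agents with value $1$ and signal $1$. Give each such agent $i$ a personal rival, who has value $2s_i$ and conflicts only with $i$. Every $i$ is then selected. The common sampled market in the proof of Theorem~\ref{thm:ic} addresses this failure.

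\paragraph{Impossibility result} We now show that every truthful mechanism loses nearly a logarithmic factor.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$, there is a downward-closed family on $n$ agents with rank $r\le\log_2n$ and $r=\Omega(\log n/(\log\log n)^3)$ such that every IC mechanism has ratio at least $r/8$. This holds even if signals lie in $[0,1]$ and valuations are linear with nonnegative coefficients.
\end{theorem}

The agents are divided into {\em blocks} of size $r$, and a set is feasible if it lies within one block. Valuations depend only on the signals in the agent's own block. We describe a process in which the agents of a block take turns changing their types, and each change raises the mover's own value. The aim is that almost every valuable agent always has a move, and yet the process ends quickly.

A {\em state} of a block consists of the types of its agents and a list of those agents. For $l\ne j$, let $\pos_j(l)\in\{1,\dots,r-1\}$ be the position of $l$ in the list with $j$ removed. Let $\Lambda=\sum_{t=1}^{r-1}1/t$. To {\em calibrate} agent $j$ to a level $a>0$ is to give her the linear valuation
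\[
v_j(s')=\frac a2\Big(\frac{s'_j}{s_j}+\frac1\Lambda\sum_{l\ne j}\frac1{\pos_j(l)}\cdot\frac{s'_l}{s_l}\Big),
\]
where the signals $s$ and the positions are frozen at their current values. Her value just after calibration is $a$.

Initially all signals are $1$, the list is in any fixed order, and every agent is calibrated to level $1$. An agent is {\em movable} if she is not first in the list and her value is at least $1/r$. In the $t$th move, a movable agent halves her signal and goes to the front of the list. She is then calibrated to $1+2^{-t-1}$ times the value she had just before the move.

A move changes only the mover's type, and it strictly raises her value. It raises nobody else's value. All values therefore stay below $\prod_{t\ge1}(1+2^{-t-1})<2$.

\begin{lemma}\label{lem:short}
Every sequence of moves has length at most $t^*=r\Lambda\,(4\ln(2r)+1)$.
\end{lemma}
\begin{proof}
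When agent $i$ moves from position $p\ge2$, she charges $1/(p-1)$ to each of the $p-1$ agents ahead of her. The total charge equals the number of moves. For each agent $j$ who is charged, $p-1$ is the current value of $\pos_j(i)$.

Fix $j$, and divide time into {\em epochs} at her calibrations. An agent who moves during an epoch stays ahead of $j$ for the rest of it. So each $i$ charges $j$ at most once per epoch, and only at her first move in that epoch. Until that move, $\pos_j(i)$ does not decrease. The charge is therefore at most the reciprocal of the position frozen in $v_j$.

It follows that the total charge $\gamma$ to $j$ in an epoch is at most $\Lambda$. Every agent who charged her has halved her own signal. So over the epoch, the value of $j$ is multiplied by at most $1-\gamma/(4\Lambda)\le e^{-\gamma/(4\Lambda)}$.

Suppose $j$ has been charged a total of $\Gamma$ before her last move. Her value at that time is at most $2e^{-\Gamma/(4\Lambda)}$, and it is at least $1/r$ because she is movable. Hence $\Gamma\le4\Lambda\ln(2r)$. Her final epoch adds at most $\Lambda$. Summing over the $r$ agents proves the claim.
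\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal H$ be the set of all sequences of moves, including the empty one, and let $N=|\mathcal H|\le r^{t^*+1}$. Use $N$ blocks. Independently for each block $\beta$, draw a uniform sequence $h_\beta\in\mathcal H$, and give the block the resulting types.

A block with the empty sequence has total value $r$. So
\[
\E[\OPT]\ge\big(1-(1-1/N)^N\big)r\ge(1-1/e)r>5r/8 .
\]
We show that every IC mechanism has expected welfare at most $5$.

Let $x_{\beta,i}$ be the probability that agent $i$ of block $\beta$ is served. Put
\[
f_\beta(h,i)=\E[x_{\beta,i}\mid h_\beta=h],\qquad f_\beta(h)=\max_if_\beta(h,i).
\]
At most one block is served at a time, so $\sum_\beta\max_ix_{\beta,i}\le1$ on every profile. Taking expectations,
\begin{equation}\label{eq:feas}
\sum_\beta\frac1N\sum_{h\in\mathcal H}f_\beta(h)\le1 .
\end{equation}

Suppose $i$ is movable after $h$, and let $hi$ be the extended sequence. For any fixed sequences in the other blocks, the profiles for $h$ and $hi$ differ only in her type. Her value is strictly larger under $hi$. By Lemma~\ref{lem:ic}(b),
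\[
f_\beta(h,i)\le f_\beta(hi,i)\le f_\beta(hi).
\]
The map $(h,i)\mapsto hi$ is injective and values are below $2$. So by~\eqref{eq:feas}, movable agents contribute at most $2$ to the expected welfare.

The agents of a block who are not movable are the first in the list and those with value below $1/r$. Their values sum to at most $3$. By~\eqref{eq:feas} again, they contribute at most $3$. Hence on some profile in the support, the welfare is less than $8\,\OPT/r$.

The construction uses $rN\le r^{t^*+2}=\exp(O(r\log^3r))$ agents. Given $n$, take the largest $r\ge 2$ with $r^{t^*+2}\le n$. Then $r=\Omega(\log n/(\log\log n)^3)$, and $r\le\log_2n$ because $t^*\ge r$. Place each remaining agent in a block of her own, with valuation $s_i$ and signal $0$.
\end{proof}

Every valuation in the construction is strictly increasing in the agent's own signal, as some formulations of the model require~\cite{EFFGK,EGZ}. The proof does not use individual rationality. It also shows that the simple $5r$ guarantee is optimal up to a constant among bounds that depend on the rank alone.

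\begin{corollary}
With private SOS valuations, the best ratio of an IC and IR mechanism over all downward-closed families on $n$ agents lies between $\log n/(\log\log n)^{O(1)}$ and $\log^2n\cdot(\log\log n)^{O(1)}$. For each fixed $C\ge1$, over families of rank at most $(\log_2n)^C$ it is $\log n\cdot(\log\log n)^{\pm O(1)}$.
\end{corollary}

\section{Conclusions and future research}

Under general downward-closed constraints, private valuation functions rule out the constant approximation that public functions allow, but they cost only a polylogarithmic factor. Weakest types account for both halves of this statement. They convert a stable smoothed optimum into a truthful mechanism, and a short chain of them limits every truthful mechanism.

{\em The remaining gap:} The factor $\log r$ in Theorem~\ref{thm:welfare} arises because $\cM$ serves one scale of values at a time. We do not know whether different scales can be served together, which would bring the ratio to $\log n$ up to powers of $\log\log n$ for every rank.

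{\em Computation:} Mechanism $\cM$ optimizes over distributions on $\cI$ and averages over all sampled sets. It would be useful to find polynomial-time versions for constraints whose weighted feasible sets can be sampled efficiently.

{\em Stronger incentive guarantees:} Mechanism $\cM$ first computes service probabilities and then rounds them. Whether a lottery over deterministic truthful mechanisms can achieve a polylogarithmic ratio is a natural next question.

\end{document}
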